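\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}
\usepackage{microtype}

\newcommand{\ST}{\ensuremath{\mathsf{ST}}}
\newcommand{\SA}{\ensuremath{\mathsf{SA}}}
\newcommand{\ISA}{\ensuremath{\mathsf{ISA}}}
\newcommand{\PLCP}{\ensuremath{\mathsf{PLCP}}}
\newcommand{\lce}{\ensuremath{\mathtt{lce}}}
\newcommand{\id}{\ensuremath{\mathtt{id}}}
\newcommand{\A}{\ensuremath{\mathcal{A}}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\title{Navigating the suffix tree in optimal compressed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The suffix tree of a repetitive string can be navigated in $O(\log\log n)$ time per step if one stores its CDAWG, but the CDAWG can be exponentially larger than the compressed string. Known suffix trees that always stay close to the compressed size pay for random access, or more, at a typical step. We show that fast navigation and optimal compression are compatible. For a string of length $n$, alphabet size $\sigma$ and substring complexity $\delta$, we represent the suffix tree in $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words, the worst-case optimal space for storing the string alone. Parent, child, sibling and suffix link take $O(\log^{\epsilon}n)$ time, and string depth takes constant time. In this space such operations previously went through a suffix array with $O(\log^{4+\epsilon}n)$ access time. With a factor $\log\log n$ more space our time drops to $O(\log\log n)$, which is optimal when leaves can be addressed by their position in the string. Both bounds are below the $\Omega(\log n/\log\log n)$ time that is needed just to read one character of a compressed string.
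\end{abstract}

\section{Introduction}

A collection of similar genomes, or the history of a document, can be stored in a small fraction of its length, and one would like to run suffix tree algorithms within the same space. The benchmark for such space is by now well understood. Let $T$ be a string of length $n$ on an alphabet of size $\sigma$, let $d_\ell$ be the number of its distinct substrings of length $\ell$, and let
\[
\delta=\max_{\ell\geq 1}\frac{d_\ell}{\ell},
\qquad
\lambda=\max\Big\{1,\ \log\frac{n\log\sigma}{\delta\log n}\Big\}.
\]
Then $T$ can be encoded in $O(\delta\lambda)$ words, and no better bound holds in terms of $n$, $\sigma$ and $\delta$ \cite{KNP23}. Up to constant factors, $\delta$ is at most the size of the Lempel-Ziv parse, the size of any grammar for $T$, the number $r$ of runs in the Burrows-Wheeler transform, and the number $e_T$ of arcs in the compact directed acyclic word graph (CDAWG).

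Belazzougui et al.\ \cite{BCGPR15}, and then Belazzougui and Cunial \cite{BC17}, represented the suffix tree in $O(e_T)$ words. What sets their representation apart is that the basic moves (parent, child, sibling, suffix link) take constant or $O(\log\log n)$ time, so that only the less local queries cost $O(\log n)$. Its weakness is the measure: already for $T=\mathtt{a}^{n-1}\#$ we have $e_T=\Theta(n)$ and $\delta=O(1)$.

Later work reduced the space and gave up the speed (Table \ref{tab:old}). The suffix tree of Gagie, Navarro and Prezza \cite{GNP20} takes $O(r\log(n/r))$ words and $O(\log(n/r))$ time for most operations, and $r$ can be as large as $\Theta(\delta\log^2 n)$ \cite{KK20}. Kempa and Kociumaka \cite{KK23} reached the optimal $O(\delta\lambda)$ words with a suffix array whose access time is $O(\log^{4+\epsilon}n)$. Suffix tree operations can be simulated on it by binary search. Becker et al.\ \cite{STPD} navigate the suffix tree with $O(r)$ words on top of a random access oracle for $T$. None of these approaches can become much faster than logarithmic, since reading one entry of $T$, of the suffix array or of the LCP array takes $\Omega(\log n/\log\log n)$ time in $O(\delta\,\mathrm{polylog}\,n)$ words \cite{VY13,KK26}. Constant-time traversal of grammar-compressed trees \cite{LMR18} does avoid random access, but it identifies nodes with stacks and does not provide suffix links.

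In this paper we obtain the optimal space together with sublogarithmic navigation (Table \ref{tab:new}). In $O(\delta\lambda)$ words, the basic moves take $O(\log^\epsilon n)$ time. In $O(\delta\lambda\log\log n)$ words they take $O(\log\log n)$ time, which is the speed of the CDAWG and matches a lower bound. A node is identified by three integers, all times are worst-case, and the label of an edge can be read in constant amortized time per character. The same bounds hold for the arrays $\PLCP$ and $\Phi$, whose $O(\log\log n)$-time representation takes $O(r)$ words \cite{GNP20}. We also compute the matching statistics of a string of length $m$ in $O(m\log^\epsilon n)$ time within the optimal space. The best bound we know for this task is $O(m\log m(\log m+\log^\epsilon n))$, in $O(\delta\log(n/\delta))$ words \cite{Nav23}. We do not speed up the suffix array itself.

\begin{table}[t!]
\centering
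\resizebox{\columnwidth}{!}{%
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Space & $\mathtt{leaf}$, $\mathtt{locateLeaf}$ & $\mathtt{parent}$, $\mathtt{child}$, $\mathtt{firstChild}$ & $\mathtt{lca}$, $\mathtt{isAncestor}$ \\
 & (words) & $\mathtt{stringDepth}$ & $\mathtt{nextSibling}$, $\mathtt{suffixLink}$ & $\mathtt{strAncestor}$ \\
 & & $\mathtt{leftmostLeaf}$, $\mathtt{rightmostLeaf}$ & $\PLCP[i]$, $\Phi[i]$, $\Phi^{-1}[i]$ & $\mathtt{weinerLink}$, $\mathtt{letter}$ \\
\hline
1 & $O(\delta\lambda)$ & $O(1)$ & $O(\log^\epsilon n)$ & $O(\log n)$ \\
\hline
2 & $O(\delta\lambda\log\log n)$ & $O(1)$ & $O(\log\log n)$ & $O(\log n)$ \\
\hline
\end{tabular}}
\caption{The two representations of this paper, for any constant $\epsilon>0$.}
\label{tab:new}
\end{table}

\begin{table}[t!]
\centering
\resizebox{\columnwidth}{!}{%
\begin{tabular}{|c|c|c|c|}
\hline
 & Space (words) & Worst case in terms of $\delta$ & $\mathtt{parent}$, $\mathtt{suffixLink}$ \\
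\hline
\cite{BCGPR15,BC17} & $O(e_T)$ & $\Theta(n)$ with $\delta=O(1)$ & $O(\log\log n)$ \\
\hline
\cite{GNP20} & $O(r\log(n/r))$ & $O(\delta\log^3 n)$ & $O(\log(n/r))$ \\
\hline
\cite{KK23} & $O(\delta\lambda)$ & optimal & $O(\log^{4+\epsilon}n)$ per suffix array access \\
\hline
\end{tabular}}
\caption{Previous representations.}
\label{tab:old}
\end{table}

Our approach is to name a node by the lexicographically smallest and largest occurrences of its label. At every scale $\tau$, such extreme occurrences of strings of length about $\tau$ cluster in $O(\delta)$ regions of length $O(\tau)$, and we can afford to annotate all these regions. We show that every basic move starts in an annotated region of the right scale, and that it needs a constant number of planar range queries. This holds even if the move crosses many scales, and even if the label is periodic.

Several ingredients are known. Extreme occurrences underlie the path decompositions of \cite{STPD}. Our anchors are minimizers \cite{SWA03}, treated near periodic regions in the manner of string synchronizing sets \cite{KK19} and of Lyndon roots of runs \cite{CIK14}. Two tries joined by a grid go back to \cite{KU96}, and one grid per scale is the basis of \cite{KK23}, where a query visits all scales and performs a weighted counting or selection query at each. Here a query visits $O(1)$ scales and counts nothing.

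\section{Preliminaries}

We use a RAM with words of $\Theta(\log n)$ bits, and we assume $2\leq\sigma\leq n^{O(1)}$ and $0<\epsilon<1$. We write $[i..j)$ for $[i..j-1]$. Static dictionaries take linear space and constant query time \cite{FKS84}, and predecessor structures take linear space and $O(\log\log n)$ query time \cite{Wil83}.

\subsection{Trees and grids}

A compact trie with $N$ leaves and string depths at most $n$ can be stored in $O(N)$ words, without its edge labels, so as to support the following queries. Finding the child by a character, the lowest common ancestor \cite{HT84} and a level ancestor \cite{BF04} takes constant time. Finding the highest ancestor whose string depth is at least a given value (a \emph{weighted ancestor}) takes $O(\log\log n)$ time \cite{ALLS07}. Every node stores its string depth, its interval of leaves, and the first character of its incoming edge.

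\begin{lemma}[\cite{NN12,Zhou16}]\label{lem:grid}
Given $N\leq n$ points of an $N\times N$ grid, we can find the lowest and the highest point in a query rectangle in $O(\log^\epsilon n)$ time using $O(N)$ words, or in $O(\log\log n)$ time using $O(N\log\log n)$ words.
\end{lemma}

From now on $t$ stands for $\log^\epsilon n$ or for $\log\log n$, according to the variant in use. We state space bounds for the first variant. The second one multiplies them by $\log\log n$.

\subsection{Strings}

Let $T\in[1..\sigma]^{n-1}\#$, where $\#=0$ and $n\geq 2$. We read $T$ circularly, so $T[x]$ is defined for every integer $x$ and positions are taken modulo $n$. We write $x\prec y$ if the infinite string that starts at $x$ is lexicographically smaller than the one that starts at $y$, and $\lce(x,y)$ for the length of their longest common prefix. Since $\#$ is unique, $\prec$ is the usual order of suffixes, and circularity adds no occurrence to a substring of $T[1..n]$. An \emph{occurrence} is a starting position. The words \emph{smallest} and \emph{largest} refer to $\prec$, whereas \emph{first} and \emph{last} refer to the order in the text.

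Let $\Phi[i]$ and $\Phi^{-1}[i]$ be the predecessor and the successor of $i$ in $\prec$. Let $\PLCP[i]=\lce(i,\Phi[i])$ and $\PLCP^+[i]=\lce(i,\Phi^{-1}[i])$, with value zero if the neighbor does not exist. It is well known that $\PLCP[i+1]\geq\PLCP[i]-1$, and the same holds for $\PLCP^+$.

The \emph{locus} of a substring $W$ is the highest node of the suffix tree $\ST_T$ whose label has $W$ as a prefix. We identify a node $v$ by $\id(v)=(a,b,d)$, where $d$ is the length of its label and $a$, $b$ are the smallest and the largest occurrence of its label. If $v$ is the locus of $W$, then $a$ and $b$ are also the smallest and the largest occurrence of $W$. Moreover $d=\lce(a,b)$ if $a\neq b$, and $d=n-a+1$ otherwise.

Operation $\mathtt{leaf}(i)$ returns the leaf of suffix $T[i..n]$, and $\mathtt{locateLeaf}$ is its inverse. Operation $\mathtt{strAncestor}(v,\ell)$ returns the highest ancestor of $v$ of string depth at least $\ell$. Operation $\mathtt{letter}(v,k)$ returns the $k$-th character of the label $W$ of $v$, and $\mathtt{weinerLink}(v,c)$ returns the locus of $cW$, if it exists, for $c\neq\#$. The other operations in Table \ref{tab:new} have their usual meaning.

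\subsection{Substring complexity}

Let $D(\ell)$ be the number of distinct substrings of length $\ell$ in the circular text, so that $D(\ell)\leq\min\{n,(\sigma+1)^\ell,(\delta+1)\ell\}$. A \emph{level} is a power of two $\tau\in[1..n]$. We denote by $\tau(\ell)$ the largest level that is at most $\max\{1,\ell/4\}$. Thus $\ell<8\tau(\ell)$, and $\ell\geq4\tau(\ell)$ unless $\tau(\ell)=1$. The following calculation is standard \cite{KNP23}.

\begin{lemma}\label{lem:sum}
For every constant integer $c\geq1$, the sum of $1+D(c\tau)/\tau$ over all levels $\tau$ is $O(\delta\lambda)$.
\end{lemma}
\begin{proof}
If $\delta<\sqrt n$ then $\lambda=\Theta(\log n)$, and there are $O(\log n)$ terms of size $O(\delta)$. Let $\delta\geq\sqrt n$. The ones add up to $O(\log n)=O(\delta)$. The levels with $c\tau\leq\log_{\sigma+1}\delta$ contribute at most $\sum\delta/\tau\leq2\delta$, and those with $\tau\geq n/\delta$ contribute at most $\sum n/\tau\leq2\delta$. Since $\log_{\sigma+1}\delta=\Omega(\log_\sigma n)$, only $O(\lambda)$ levels remain, and each contributes $O(\delta)$.
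\end{proof}

\begin{definition}[Extreme interval, exposed position]
An interval $[i..j)$ is \emph{extreme} if $i$ is the smallest or the largest occurrence of $T[i..j)$. A position $x$ is \emph{$c$-exposed at level $\tau$} if $[x-c\tau..x+c\tau)$ is extreme.
\end{definition}

Two occurrences of a string $XWY$ compare in the same way as the two occurrences of $W$ that they contain. This gives the following property, which we use without further mention.

\begin{property}
An interval that contains an extreme interval is extreme. In particular, if $x$ is $c$-exposed at level $\tau$, then it is $c$-exposed at all higher levels, and every $y$ with $|x-y|\leq c'\tau$ is $(c+c')$-exposed at level $\tau$.
\end{property}

\begin{lemma}\label{lem:count}
Let $Z$ be a set of $c$-exposed positions at level $\tau$, such that any $\tau$ consecutive positions include $O(1)$ elements of $Z$. Then $|Z|=O(D((2c+1)\tau)/\tau)$.
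\end{lemma}
\begin{proof}
For every $x\in Z$ and $k\in[0..\tau)$, the interval of length $(2c+1)\tau$ that starts at $x-c\tau-k$ is extreme. There are at most $2D((2c+1)\tau)$ extreme intervals of this length, and each arises from $O(1)$ pairs $(x,k)$.
\end{proof}

\subsection{Periodicity}

Fix a level $\tau$. A string is \emph{periodic} if its length is at least $\tau$ and its smallest period $p$ is at most $\tau/3$. A position $x$ is periodic if $T[x..x+\tau)$ is. A \emph{run} is an interval $[s..e)$ that spells a periodic string and that cannot be extended on either side with the same period. A run does not contain $\#$.

We recall some consequences of the periodicity lemma \cite{FW65}. Every occurrence of a periodic string lies in exactly one run, which has the same smallest period $p$. Its occurrences in one run form an arithmetic progression of difference $p$, which continues as far as the run allows. Two distinct runs overlap in fewer than $2\tau/3$ positions. Hence no run contains another, the starts of distinct runs are more than $\tau/3$ apart, and so are their ends.

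A run $[s..e)$ is \emph{falling} if $T[e]<T[e-p]$, and \emph{rising} otherwise. An occurrence $j$ of a periodic string has the type of its run, and we set $\mu(j)=e-j$. Comparing the characters at which the period breaks gives:

\begin{property}\label{prop:order}
Let $j$ and $k$ be occurrences of the same periodic string. Then $\lce(j,k)\geq\min\{\mu(j),\mu(k)\}$. If $\mu(j)<\mu(k)$, then $\lce(j,k)=\mu(j)$, and $j\prec k$ iff $j$ is falling. Every falling occurrence is smaller than every rising one.
\end{property}

In particular, the occurrences in a falling run decrease from the first to the last, and those in a rising run increase.

The \emph{roots} of a run $[s..e)$ are the positions of $[s..e]$ that are congruent, modulo $p$, to a start of its lexicographically smallest substring of length $p$. A periodic string $W$ determines where the roots lie. More precisely, it determines a residue class modulo $p$ of \emph{root offsets} such that, for every occurrence $j$ of $W$ and every root offset $o\in[0..\mu(j)]$, position $j+o$ is a root. We denote by $o_L$ the root offset in $[0..p)$ and by $o_R$ the one in $[|W|-p+1..|W|]$.

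\section{Sampling the text}

In this section $\tau$ is a fixed level. We assign distinct priorities, chosen below, to the distinct substrings of length $\tau$, and we give position $x$ the priority of $T[x..x+\tau)$.

\begin{definition}[Anchor, sample]
A position $x$ is a \emph{minimizer} if it has minimum priority in some window of $\tau$ consecutive positions, none of which is periodic. A root $x$ of a run $[s..e)$ with period $p$ is an \emph{outer root} if $x<s+2p$ or $x>e-3p$. An \emph{anchor} is a minimizer or an outer root. A run $[s..e)$ is \emph{stored} if $s$ or $e$ is $41$-exposed. The \emph{samples} are the $41$-exposed anchors and the outer roots of stored runs.
\end{definition}

At level $1$ every position is an anchor. Whether $x$ is a minimizer depends only on $T[x-\tau..x+2\tau)$. An outer root $x$ is certified by $T[s-1..s+\tau)$ with $x-2\tau/3<s\leq x$, or by $T[e-\tau..e]$ with $x\leq e<x+\tau$. Thus \emph{whether $x$ is an anchor depends only on $T[x-2\tau..x+2\tau)$}.

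\begin{lemma}\label{lem:size}
The priorities can be chosen so that there are $O(D(83\tau)/\tau)$ samples and stored runs.
\end{lemma}
\begin{proof}
Choose the priorities uniformly at random, and let $m=\lceil\tau/3\rceil$. A window that makes $x$ a minimizer contains the $m$ positions that start at $x$, or the $m$ positions that end at $x$. Any $m$ consecutive nonperiodic positions start distinct substrings of length $\tau$, since two equal substrings at distance less than $\tau/3$ would be periodic. So $x$ is a minimizer with probability at most $2/m\leq6/\tau$. At most $2D(82\tau)$ positions are $41$-exposed, so for some choice of priorities at most $12D(82\tau)/\tau$ of them are minimizers.

A run has at most five outer roots, all within distance $\tau$ of its start or of its end. Hence any $\tau$ consecutive positions include $O(1)$ starts, ends and outer roots of runs. Lemma \ref{lem:count} bounds the number of those that are $41$-exposed, and thus also the number of stored runs and of their outer roots.
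\end{proof}

At every level we store the following:
\begin{itemize}
\item The \emph{right trie}, which is the compact trie of the strings $T[x..x+n)$ for all samples $x$, and the \emph{left trie}, which is the compact trie of the strings $T[x-1]T[x-2]\cdots T[x-n]$. A dictionary maps each sample to its two leaves.
\item A grid with one point per sample, whose column is its rank in the left trie and whose row is its rank in the right trie, indexed by Lemma \ref{lem:grid}. Lower rows hold smaller suffixes.
\item A predecessor structure on the samples that are minimizers, and one on the starts of the stored runs. With each stored run we keep its end, its period and one root.
\item For every sample $x$, the type of the run that contains $[x-\tau..x)$, if any.
\end{itemize}
By Lemmas \ref{lem:sum} and \ref{lem:size}, all levels together take $O(\delta\lambda)$ words. Note that the right trie is built on whole suffixes, so it yields the $\lce$ of two samples in constant time, however large it is compared to $\tau$.

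For a sample $x$ and an offset $o$, the samples $y$ with $T[y-o..y)=T[x-o..x)$ fill an interval of columns, which we call $\mathtt{strip}(x,o)$. We find it with one weighted ancestor query in the left trie. For a string $W$ and an offset $o\in[0..|W|]$, let
\[
\A(W,o)=\{\,j : j \text{ is an occurrence of } W \text{ and } j+o \text{ is an anchor}\,\}.
\]
This set can be large, but its two extremes are always represented in the grid.

\begin{lemma}\label{lem:extremes}
Let $|W|\leq20\tau$, and let $j$ be the smallest or the largest element of $\A(W,o)$. Then $[j-2\tau..j+|W|+2\tau)$ is extreme and $j+o$ is a sample. Given $|W|$, $o$, and any sample $x$ such that $W$ occurs at $x-o$, we can compute the smallest and the largest element of $\A(W,o)$, and their $\lce$, in $O(t)$ time.
\end{lemma}
\begin{proof}
The interval contains the occurrence of $W$ and the characters that make $j+o$ an anchor. So if the string it spells occurs at $k-2\tau$, then $k\in\A(W,o)$. Positions $j-2\tau$ and $k-2\tau$ compare as $j$ and $k$ do, hence the interval is extreme. It follows that anchor $j+o$ is $22$-exposed, so it is a sample.

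A weighted ancestor query in the right trie gives the rows of the samples $y$ with $T[y..y+|W|-o)=T[x..x+|W|-o)$. The points in these rows and in $\mathtt{strip}(x,o)$ are exactly the samples $k+o$ with $k\in\A(W,o)$, sorted by row as the positions $k$ are by $\prec$. We return the lowest and the highest point, shifted by $-o$. If they differ, their $\lce$ is $o$ plus the string depth of their lowest common ancestor in the right trie.
\end{proof}

It remains to find good offsets. For periodic strings we use the following.

\begin{property}\label{prop:roots}
Let $W$ be periodic. In every run that contains $W$, the first occurrence of $W$ belongs to $\A(W,o_L)$, and the last two (or the only one) belong to $\A(W,o_R)$. If the run is stored, the corresponding anchors are samples.
\end{property}

Indeed, the first occurrence $j$ satisfies $j<s+p$, so $j+o_L<s+2p$. The last two satisfy $j+|W|>e-2p$, so $j+o_R>e-3p$.

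\begin{lemma}\label{lem:cut}
Let $[i..i+\ell)\subseteq[1..n]$ and $W=T[i..i+\ell)$. Assume that $i$ is $20$-exposed at level $\tau$, and that $\tau=1$ or $4\tau\leq\ell\leq8\tau$. Given $i$ and $\ell$, in $O(\log\log n)$ time we can find one of the following:
\begin{enumerate}
\item[(a)] an offset $o\in[0..\ell]$ such that $i+o$ is a sample and $\A(W,o)$ contains all occurrences of $W$;
\item[(b)] a stored run that contains $[i..i+\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tau=1$ we return $o=0$. Let $\tau>1$. Every anchor in $[i..i+\ell]$ is $28$-exposed, so it is a sample. Thus a predecessor query tells whether the window $[i+\tau..i+2\tau)$ contains a minimizer $x$. If it does, then $[x-\tau..x+2\tau)\subseteq[i..i+\ell)$, so every occurrence of $W$ has a minimizer at offset $x-i$, and we return this offset.

Otherwise the window contains a periodic position, so some run $[s..e)$ has $s<i+2\tau\leq e$. We claim that every such run is stored. Let $p$ be its period. If the run contained $[i-20\tau-p..i+20\tau+p)$, then shifting $[i-20\tau..i+20\tau)$ by $p$ and by $-p$ would give one smaller and one larger occurrence of the same string, by Property \ref{prop:order}. This is impossible because $i$ is $20$-exposed. Hence $s$ or $e$ is within distance $21\tau$ of $i$, and it is $41$-exposed, as claimed.

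Since runs do not nest, the stored run with the largest start $s<i+2\tau$ has $e\geq i+2\tau$, and we find it with a predecessor query. If $s>i$, then $T[s-1..s+\tau)$ lies inside $W$. Every occurrence of $W$ therefore has a run that starts at offset $s-i$, and we return the offset of its first root. If $s\leq i$ and $e<i+\ell$, then $T[e-\tau..e]$ lies inside $W$, and we return the offset of the last root for the symmetric reason. In the remaining case the run satisfies (b).
\end{proof}

\section{Suffix tree operations}

We first show how to find a locus, provided that we hold an exposed occurrence of the string. The basic moves then reduce to producing such an occurrence.

\begin{lemma}\label{lem:locus}
Let $[i..i+\ell)\subseteq[1..n]$, and assume that $\ell=0$ or that $i$ is $20$-exposed at level $\tau(\ell)$. Given $i$ and $\ell$, we can compute the identifier of the locus of $W=T[i..i+\ell)$ in $O(t)$ time.
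\end{lemma}
\begin{proof}
If $\ell=0$ we return the identifier of the root, which we store. Otherwise we apply Lemma \ref{lem:cut} at level $\tau=\tau(\ell)$. In case (a), Lemma \ref{lem:extremes} gives the smallest and the largest occurrence of $W$ and their $\lce$, and these determine the identifier $(a,b,d)$.

In case (b), $W$ is periodic. From the stored run we compute $o_L$, $o_R$, and the first and the last occurrence of $W$ in that run. By Property \ref{prop:roots} these give samples for both offsets, so Lemma \ref{lem:extremes} yields the extremes of $\A(W,o_L)$ and of $\A(W,o_R)$. Since $o_R\geq\tau$, the types of the two extremes of $\A(W,o_R)$ are stored with their samples.

If $W$ has a falling occurrence, then by Property \ref{prop:order} its smallest occurrence $a$ is falling and is the last one in its run. Hence $a$ is the smallest element of $\A(W,o_R)$. If $W$ has no falling occurrence, then $a$ is the first one in its run, so it is the smallest element of $\A(W,o_L)$. The type of the smallest element of $\A(W,o_R)$ tells which case applies. Symmetrically, $b$ is the largest element of $\A(W,o_R)$ if that element is rising, and it is the largest element of $\A(W,o_L)$ otherwise.

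Finally, let $a\neq b$. By Property \ref{prop:roots}, $\A(W,o_R)$ has at least two elements. Let $d'$ be the $\lce$ of its extremes, which is the length of the prefix common to all its suffixes. Clearly $d\leq d'$. Consider an occurrence $j\notin\A(W,o_R)$. It precedes the last two occurrences $k-p$ and $k$ of its run, which both belong to $\A(W,o_R)$. Thus
\[
d'\leq\lce(k-p,k)=\mu(k)=\lce(j,k),
\]
so suffix $j$ shares the common prefix as well. Therefore $d=d'$.
\end{proof}

\begin{lemma}\label{lem:child}
Given the identifier of an internal node $v$ and a character $c$, we can compute $\mathtt{child}(v,c)$, or report that it does not exist, in $O(t)$ time.
\end{lemma}
\begin{proof}
Let $\id(v)=(a,b,d)$, let $W$ be the label of $v$, and let $\tau=\tau(d)$. The interval $[a..a+d]$ is extreme and has length at most $8\tau$, so Lemma \ref{lem:cut} applies to $W$ at position $a$. In case (a) let $o$ be the offset it returns, and in case (b) let $o=o_R$. In both cases we obtain a sample $x$ such that $W$ occurs at $x-o$.

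We claim that $\A(Wc',o)\neq\emptyset$ for every character $c'$ such that $Wc'$ occurs in $T$. This is clear in case (a). In case (b), take a run with an occurrence of $W$ that is followed by $c'$, and let $j$ be the last such occurrence in the run. If $j+p$ and $j+2p$ were both occurrences of $W$ in the run, then $j+p$ would be followed by $c'$ too. So $j$ is one of the last two occurrences, and Property \ref{prop:roots} proves the claim.

By Lemma \ref{lem:extremes}, the smallest element of each such $\A(Wc',o)$ yields a sample. Since $W$ has at least two right extensions, the path to $x$ in the right trie has an explicit node $u$ at string depth $d-o$, and $u$ has a child for every right extension of $W$. We find $u$, we take its child by $c$, and we ask for the lowest point in the rows of that child and in $\mathtt{strip}(x,o)$. If the child or the point does not exist, then $Wc$ does not occur. Otherwise the point is $j+o$, where $j$ is the smallest element of $\A(Wc,o)$. By Lemma \ref{lem:extremes}, $j$ is $10$-exposed at level $\tau$, and hence at level $\tau(d+1)$. We apply Lemma \ref{lem:locus} to $[j..j+d]$.
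\end{proof}

Moving upwards is harder, because the string depth of the parent may lie at any lower level. We determine it from the lexicographic neighbors of $a$ and $b$, and a coarse approximation of $\PLCP$ tells us at which level to look for them.

\begin{lemma}\label{lem:level}
With $O(\delta\lambda)$ words, given $i\in[1..n]$, we can find in $O(\log\log n)$ time a level $\tau$ such that
\begin{equation}\label{eq:level}
\PLCP[i]<20\tau,\qquad\text{and}\qquad \tau=1\ \text{ or }\ \PLCP[i]\geq4\tau.
\end{equation}
\end{lemma}
\begin{proof}
We cut $[1..n]$ into pieces from left to right. A piece that starts at $i$ gets level $\tau=\tau(\lfloor\PLCP[i]/2\rfloor)$, and it extends as long as (\ref{eq:level}) holds for this $\tau$. Note that $\PLCP[i]<16\tau$, and that $\PLCP[i]\geq8\tau$ if $\tau>1$. We store the starts of the pieces, with their levels, in a predecessor structure.

Suppose that two pieces of the same level $\tau$ start at $i<i'\leq i+4\tau$. Every $x\in[i..i']$ satisfies $\PLCP[i]-4\tau\leq\PLCP[x]\leq\PLCP[i']+4\tau$, and hence (\ref{eq:level}). The first piece would then include $i'$, a contradiction. So the starts of the pieces of level $\tau$ are more than $4\tau$ apart. Each such start $i$ is the smallest occurrence of $T[i..i+\PLCP[i]]$, so it is $16$-exposed. Lemmas \ref{lem:count} and \ref{lem:sum} bound the number of pieces.
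\end{proof}

\begin{lemma}\label{lem:plcp}
Given $i$, we can compute $h=\PLCP[i]$ and $T[\Phi[i]+h]$ in $O(t)$ time, if $\Phi[i]$ exists. The same holds for $\PLCP^+$ and $\Phi^{-1}$.
\end{lemma}
\begin{proof}
Let $j=\Phi[i]$ and $U=T[j..j+h]$, both unknown to the algorithm, and let $\tau$ be the level given by Lemma \ref{lem:level}. The interval $[i..i+h]$ is extreme and $|U|\leq20\tau$, so $i$ is $20$-exposed. Define the \emph{score} of a position $k\prec i$ as the pair $(\lce(k,i),\,T[k+\lce(k,i)])$. Scores, compared lexicographically, do not decrease as $k$ grows in $\prec$. We want the largest score, which is that of $j$ and of every other occurrence of $U$.

Let $o$ be an offset such that $i+o$ is a sample. To \emph{probe} $o$, we find the highest point $y$ of $\mathtt{strip}(i+o,o)$ strictly below the row of $i+o$. If $y$ exists then $y-o\prec i$, and we read the score of $y-o$ from the right trie, at the node where the paths to $y$ and to $i+o$ diverge. A probe takes $O(t)$ time and never exceeds the score of $j$. Moreover:
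\begin{quote}
$(*)$\quad If $o\leq h$ and $\A(U,o)\neq\emptyset$, then probing $o$ returns the score of $j$.
\end{quote}
Indeed, let $k$ be the largest element of $\A(U,o)$. By Lemma \ref{lem:extremes}, $k+o$ is a sample. It lies in the strip and below $i+o$, so $k\preceq y-o\prec i$. We will make at most two probes, one of which satisfies $(*)$, and return the larger score.

If $\tau=1$ we probe $o=0$. Otherwise $h\geq4\tau$, so $j$ is an occurrence of $V=T[i..i+4\tau)$, and we apply Lemma \ref{lem:cut} to $V$. In case (a) the offset it returns satisfies $(*)$.

In case (b), $V$ is periodic and $i$ lies in a stored run $[s..e)$ with period $p$. Let $\mu=\mu(i)$, and let $o'$ be the root offset with $\mu-2p<o'\leq\mu-p$. Position $i+o'$ is an outer root of the stored run, so we can probe $o'$. If $i$ is the first occurrence of $V$ in its run, we also probe $o_L$, which is possible by Property \ref{prop:roots}. There are three cases, in each of which we use Property \ref{prop:order}.

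\emph{Case 1: $\mu-p\leq\mu(j)\leq\mu+p$.} We have $0\leq\mu(j)-o'<3p$, so $j+o'$ is an outer root. Also $o'\leq\min\{\mu,\mu(j)\}\leq h$. Thus $o'$ satisfies $(*)$.

\emph{Case 2: $\mu(j)>\mu+p$.} Here $h=\mu$, and $U$ lies inside the run of $j$. Moving $j$ to the right by a multiple of $p$ gives an occurrence $j'$ of $U$ with $\mu<\mu(j')\leq\mu+p$. As in Case 1, $j'+o'$ is an outer root, so $o'$ satisfies $(*)$.

\emph{Case 3: $\mu(j)<\mu-p$.} Here $h=\mu(j)$, and $j$ is falling because $j\prec i$. Position $i$ is rising, since otherwise $i+p\prec i$ with $\lce(i+p,i)=\mu-p>h$. It is the first occurrence of $V$ in its run, since otherwise $i-p\prec i$ with $\lce(i-p,i)=\mu>h$. So we do probe $o_L$. Position $j$ is the first occurrence of $V$ in its own run as well, since otherwise $j-p\prec i$ with $\lce(j-p,i)=\mu(j)+p>h$. By Property \ref{prop:roots}, $j+o_L$ is an anchor. As $o_L<p\leq h$, offset $o_L$ satisfies $(*)$.

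For $\PLCP^+$ we build a second copy of Lemma \ref{lem:level} and exchange smaller with larger, lower with higher, and falling with rising. Extreme intervals, anchors and samples stay the same.
\end{proof}

The slower operations start from a position that need not be exposed. We reach an exposed one by following pointers in the style of block trees \cite{Block21,KNP23}. Let $\kappa=1+\lceil\log(n/\delta)\rceil$.

\begin{lemma}\label{lem:descent}
With $O(\delta\lambda)$ words, given any $i$ and $\ell\in[1..n]$, we can find in $O(\kappa)$ time an occurrence of $T[i..i+\ell)$ that is $9$-exposed at level $\tau(\ell)$. In the same time we can find a pointer to an explicit copy of $T[i..i+\kappa)$.
\end{lemma}
\begin{proof}
At level $\tau$, cut $[1..n]$ into blocks of length $\tau$. For a block that starts at $x$, we store the smallest occurrence of $T[x..x+9\tau)$ if $x$ is $19$-exposed or if $\tau\geq n/\delta$. By Lemmas \ref{lem:count} and \ref{lem:sum}, these pointers and a dictionary on them take $O(\delta\lambda)$ words.

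A query starts at the lowest level that is at least $\max\{\tau(\ell),n/\delta\}$, which exists since $\delta\geq2$. At level $\tau\geq\tau(\ell)$ we have $\ell<8\tau$, so the current occurrence lies inside $[x..x+9\tau)$, where $x$ is the start of its block. We follow the pointer of the block and keep the offset from $x$. The new occurrence is $9$-exposed at level $\tau$. Thus it is $18$-exposed at level $\tau/2$, and its block at that level has a pointer. We reach level $\tau(\ell)$ after $O(\kappa)$ steps.

For the second claim let $\tau=\tau(\kappa)$. For every block of this level whose start $x$ is $10$-exposed, we store $T[x..x+9\tau)$ in packed form. There are $O(\delta)$ such blocks by Lemma \ref{lem:count}. Each takes $O(1+\kappa/\log_\sigma n)=O(\lambda)$ words, because $\kappa\leq\lambda+\log\log_\sigma n+O(1)$. A query with $\ell=\kappa$ ends in one of these blocks.
\end{proof}

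We can now assemble the representation.

\begin{theorem}\label{thm:main}
For every string $T\in[1..\sigma]^{n-1}\#$ and every constant $\epsilon>0$, there are two representations of $\ST_T$ with the space and the worst-case query times given in Table \ref{tab:new}. Moreover, given a node and a character, the first $m$ characters of the label of the corresponding edge can be read in $O(t+m)$ time, without knowing $m$ in advance.
\end{theorem}
\begin{proof}
Let $\id(v)=(a,b,d)$. We have $\mathtt{leaf}(i)=(i,i,n-i+1)$. The string depth of $v$ is $d$, its leftmost and rightmost leaves are $\mathtt{leaf}(a)$ and $\mathtt{leaf}(b)$, and $\mathtt{locateLeaf}$ returns $a$. This settles the constant-time operations.

Operation $\mathtt{child}$ is Lemma \ref{lem:child}, and $\PLCP$ is Lemma \ref{lem:plcp}. Each of the following operations calls Lemma \ref{lem:locus} on an interval of length $\ell$ that lies inside an extreme interval of length at most $\ell+1\leq8\tau(\ell)$, so the hypothesis of that lemma holds.
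\begin{itemize}
\item Operation $\mathtt{firstChild}(v)$ returns the locus of $T[a..a+d]$, whose interval is extreme.
\item For an internal node $v$ other than the root, $\mathtt{suffixLink}(v)$ returns the locus of $T[a+1..a+d)$, and $[a..a+d)$ is extreme. For a leaf it returns $\mathtt{leaf}(a+1)$, or the root if $a=n$.
\item The parent of $v$ has string depth $d'=\max\{\PLCP[a],\PLCP^+[b]\}$, which we compute with Lemma \ref{lem:plcp}. It is the locus of $T[a..a+d')$. The interval $[a..a+d']$ is extreme, because the string it spells has locus $v$.
\item To compute $\Phi[i]$, we get $h$ and $c=T[\Phi[i]+h]$ from Lemma \ref{lem:plcp}. The interval $[i..i+h]$ is extreme, so we can find the node $u$ with label $T[i..i+h)$. Then $\Phi[i]$ is the largest occurrence of the label of $\mathtt{child}(u,c)$. Array $\Phi^{-1}$ is symmetric.
\end{itemize}
Node $v$ has a next sibling iff $\Phi^{-1}[b]$ exists and $\PLCP^+[b]=d'$. In that case the sibling is the child of the parent by the character that Lemma \ref{lem:plcp} returns for $b$. All these operations take $O(t)$ time.

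Lemmas \ref{lem:descent} and \ref{lem:locus} together find the locus of an arbitrary $T[i..i+\ell)$ in $O(\kappa+t)=O(\log n)$ time, which implements $\mathtt{strAncestor}$. Lemma \ref{lem:descent} also implements $\mathtt{letter}$. For $\mathtt{lca}$ we add the structure of Kempa and Kociumaka \cite{KK23} that answers $\lce$ queries in $O(\log n)$ time and $O(\delta\lambda)$ words. The lowest common ancestor of $(a_1,b_1,d_1)$ and $(a_2,b_2,d_2)$ is the locus of the prefix of suffix $a_1$ of length $\min\{d_1,d_2,\lce(a_1,a_2)\}$. This also decides $\mathtt{isAncestor}$.

For $\mathtt{weinerLink}(v,c)$ on a leaf we just read $T[a-1]$. For internal nodes we keep a second copy of the whole structure, built on the reverse of $T[1..n-1]$ followed by $\#$, whose substring complexity is $\Theta(\delta)$. In that copy we find the locus of the reverse of the label $W$ of $v$. If its string depth exceeds $|W|$ we compare the next character to $c$, and otherwise we call $\mathtt{child}$. This yields an occurrence of $cW$ in $T$ if there is one, and we return its locus. The time is $O(\log n)$.

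Finally, consider edge labels. With every edge of every right trie we store a pointer, obtained from Lemma \ref{lem:descent}, to an explicit copy of its first $\kappa$ characters, or of all of them if it is shorter. The proof of Lemma \ref{lem:child} finds an explicit node $u$ of a right trie and a sample $y$ such that the wanted label is a prefix of the string spelled from $u$ to the leaf of $y$. We walk down this path with level ancestor queries and read its first $\kappa$ characters in constant time each. The rest of the label starts at a known position of $T$. We fetch it in chunks of $\kappa$ characters with Lemma \ref{lem:descent}, charging the $O(\kappa)$ time of each chunk to the previous one.

Every component takes $O(\delta\lambda)$ words, except that the grids of the second variant take $O(\delta\lambda\log\log n)$ words.
\end{proof}

\begin{corollary}
The matching statistics of a string $P\in[1..\sigma]^m$ with respect to $T$ can be computed in $O(m\log^\epsilon n)$ time with an index of $O(\delta\lambda)$ words, or in $O(m\log\log n)$ time with an index of $O(\delta\lambda\log\log n)$ words.
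\end{corollary}
\begin{proof}
The algorithm of Chang and Lawler \cite{CL94} makes $O(m)$ calls to $\mathtt{child}$, $\mathtt{suffixLink}$ and $\mathtt{stringDepth}$, and $O(m)$ character comparisons. After failing to extend a match $c'W$ by a character $c$, it locates $W$ by skipping edges, using only characters of $P$. If $W$ ends inside an edge, then its only right extension is also a right extension of $c'W$, so it differs from $c$ and no comparison is needed. Thus edge labels are only read sequentially from their beginning, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Extensions and conclusion}

The times in the second row of Table \ref{tab:new} cannot be improved by much, even with $O(\delta\,\mathrm{polylog}\,n)$ words. For $\PLCP$, $\Phi$ and $\Phi^{-1}$, an $\Omega(\log\log n)$ lower bound is proved in \cite{KK26}. The same bound holds for computing $\mathtt{stringDepth}(\mathtt{parent}(\mathtt{leaf}(i)))$ in any representation. To see this, take $m$ keys in $[1..m^2]$, the largest being $m^2$. Write a distinct separator at each key and $\mathtt{a}$ at the other positions, and append $\mathtt{a}^{m^2}\#$. This string has $\delta=O(m)$, and for $i\leq m^2$ the query returns the distance from $i$ to the nearest key at or after $i$. Finding that key takes $\Omega(\log\log m)$ time in $O(m\,\mathrm{polylog}\,m)$ words \cite{PT06}.

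The division between the last two columns of Table \ref{tab:new} is also inherent, as long as $\mathtt{leaf}$ is fast and nodes have unique identifiers. On a binary string, each operation of the last column reveals $T[i]$ when it is applied to $\mathtt{leaf}(i)$ or to $\mathtt{leaf}(i+1)$, with a fixed second argument. It therefore takes $\Omega(\log n/\log\log n)$ time \cite{VY13,KK26}.

Our identifiers combine directly with the suffix array of \cite{KK23}, which fits in the same $O(\delta\lambda)$ words. The lexicographic interval of node $(a,b,d)$ is $[\ISA[a]..\ISA[b]]$, and the $k$-th leaf is $\mathtt{leaf}(\SA[k])$. Thus counting the leaves of a subtree, ranking a leaf and selecting a leaf take $O(\log^{4+\epsilon}n)$ time. Whether these operations can be brought close to $O(\log n)$ in optimal space remains open. We also do not support unweighted node depths and level ancestors, which the larger structures of \cite{BC17,GNP20} provide, and we have not addressed construction in compressed time.

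Finally, one may ask for $O(\log\log n)$ time and $O(\delta\lambda)$ words at once. Lemma \ref{lem:grid} is the only obstacle, so any faster linear-space structure for planar range successor queries would carry over. The question is already meaningful for incompressible strings. There $O(\delta\lambda)$ words amount to $O(n\log\sigma)$ bits, and for constant $\sigma$ our $O(\log^\epsilon n)$ is the time that the classical compressed suffix tree spends on string depths \cite{GV05,Sad07}.

\end{document}
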